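\documentclass[12pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\mms}{\boldsymbol{\mu}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Zp}{\mathbb{Z}_{\ge 0}}

\title{Maximin Share Allocations in Matroids\\ for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fair division when not all goods can be handed out together: the set of allocated goods must be independent in a given matroid. Gourv\`es and Monnot extended the maximin share to this model and showed that a constant fraction of it can be guaranteed to additive agents. To our knowledge, no such guarantee has been established for any of the standard larger classes of valuations. Our main result is that a constant fraction can be guaranteed for all subadditive valuations, in every matroid and for any number of agents. The fraction we obtain is $1/199$. The proof has two new ingredients. The first replaces the matroid by prices on individual goods, at the cost of splitting an independent set in two. The second is a selection lemma, which turns random bids that each succeed with probability $3/4$ into bids that all succeed at once. For XOS valuations we give a separate argument with a ratio of $1/(2e)$. Finally, under two matroid constraints no positive ratio is possible, but a relaxed guarantee still holds.
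\end{abstract}

\section{Introduction}
\label{sec:intro}

The maximin share, proposed by \citet{Budish11}, is a standard benchmark for dividing indivisible goods among $n$ agents. It is the largest value $t$ such that the agent can form $n$ disjoint bundles, each worth at least $t$ to her. There may be no allocation that meets this benchmark for everyone \citep{KPW18}, so one asks for the largest fraction of it that can always be met.

Most work on this question assumes that all the goods can be distributed. Often, however, the supply is itself constrained. An organization may be able to fund only a limited number of items of each type. Each good may need a machine from some list to produce it, with every machine producing one good. The goods may be links of a network, where the links in use must not close a cycle. In each case, the sets of goods that can be handed out together are the independent sets of a matroid. \citet{GM19} defined maximin shares in this model and obtained a $1/2$-approximation for additive valuations.

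Without a supply constraint, constant approximations are known far beyond additive valuations. Very recently they were extended to all subadditive valuations \citep{FF26,NPS26}. It is natural to ask whether this remains true in a matroid. The known proofs do not seem to carry over. They build two overlapping allocations, and then settle each good that is claimed twice between its two claimants. In a matroid, agents can be in conflict without claiming any common good, and a single conflict is a circuit that may involve all of them.\bigskip

\noindent{\bf Contribution:} Our main result, in Section~\ref{sec:main}, answers this question positively. For subadditive valuations and any matroid, there is a feasible allocation that gives every agent at least $1/199$ of her maximin share. We derive it from a stronger statement: every agent can get $1/4$ of the share that she would have if she had to form $40n$ bundles. The proof constructs the allocation directly, without passing through overlapping allocations. Its two new ingredients are a pricing lemma for matroids (Lemma~\ref{lem:prices}) and a selection lemma (Lemma~\ref{lem:selection}). The latter assumes only that competition is monotone, and it may be useful elsewhere.

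As a warmup, Section~\ref{sec:warmup} records that a known reduction settles the additive case up to its unconstrained counterpart. In Section~\ref{sec:more} we improve the ratio to $1/(2e)>0.18$ for XOS valuations, and hence for submodular ones. There we also treat intersections of matroids.

Our results concern existence, and we make no claim about running time. We also do not determine the best ratios. In the special case where every set is independent, our constants are weaker than those already known.\bigskip

\noindent{\bf Related Work:} The closest work is that of \citet{GM19}. For additive valuations in a matroid, they gave polynomial time algorithms with ratio $1/2$ for any number of agents, and $8/9-\varepsilon$ for three agents. A different line of work constrains each bundle separately, rather than the union of the bundles \citep{BB18,LV21,Hummel24}.

Without constraints, a ratio of $2/3$ for additive valuations is due to \citet{KPW18}, and \citet{AMNS17} made it efficient up to an arbitrarily small loss. The best known ratios are now $7/9$ for additive valuations \citep{HZ25}, $10/27$ for submodular valuations \citep{BF23}, and $5/16$ for XOS valuations \citep{LS26}. For subadditive valuations, a sequence of bounds depending on the size of the instance \citep{GHSSY22,SS25,Feige25,LS26} led to the constants $1/9$ of \citet{NPS26} and $1/8$ of \citet{FF26}. Both of these use the rounding theorem of \citet{Feige25} for overlapping allocations. No ratio above $1/2$ is possible, even for XOS valuations \citep{GHSSY22}, and this bound applies to our model as well.

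We use several ideas from this literature. The bidding strategy of Lemma~\ref{lem:game} comes from \citet{NPS24}. Its present form, and its amplification by independent trials, are due to \citet{LS26}. The potential function of Section~\ref{sec:xos} is a matroid version of one in \citet{LS26}, and the rounding there follows \citet{ST93}. Our selection procedure resamples in the manner of \citet{MT10}. Unlike in their setting, the failure of one agent may depend on the choices of all the others.

\section{Definitions and Notation}
\label{sec:defs}

There is a set $N=[n]=\{1,\dots,n\}$ of agents and a set $M$ of $m\ge 1$ goods. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. It is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions. For a vector $y$ indexed by goods, we write $y(S)=\sum_{g\in S}y_g$.

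We are also given a matroid $\MM$ on $M$ with rank function $r$. We write $\spn(S)=\{g: r(S\cup\{g\})=r(S)\}$, and $\MM/Z$ for the contraction of a set $Z$. A set $X$ is \emph{independent over} $Z$ if $r(X\cup Z)=|X|+r(Z)$. By the submodularity of $r$, such a set is independent over every subset of $Z$ too. We need the following two classical results.

\begin{theorem}[\citealp{Edmonds65}]\label{thm:cover}
A subset $L$ of a matroid with rank function $r$ can be partitioned into two independent sets if and only if $|X|\le 2r(X)$ for all $X\subseteq L$.
\end{theorem}

\begin{theorem}[\citealp{Edmonds70}]\label{thm:intersection}
The intersection of the independent set polytopes of two matroids on the same ground set has integral vertices.
\end{theorem}

A tuple of bundles is \emph{feasible} if the bundles are pairwise disjoint and their union is independent. A feasible allocation is a feasible tuple $(A_1,\dots,A_n)$. It can always be extended so that its union is a base, and this hurts no agent.

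\begin{definition}[\citealp{GM19}]
The $d$-maximin share of agent $i$ in $\MM$ is
\[ \mms_i(d,\MM)=\max_{(P_1,\dots,P_d)\text{ feasible}}\ \min_{j\in[d]} v_i(P_j)\,. \]
A feasible allocation is $\alpha$-MMS if $v_i(A_i)\ge\alpha\,\mms_i(n,\MM)$ for every $i\in N$.
\end{definition}

\begin{example}
There are two agents and four goods, and any three goods may be allocated. An additive agent with values $3,3,2,2$ would have a share of $5$ without the constraint. With the constraint, she does best by dropping a good of value $2$, and her share is $3$. An agent with values $2,2,3,3$ also has a share of $3$, but she drops a different good. In general, different agents obtain their shares from different bases.
\end{example}

\section{Warmup: Large Goods and Additive Valuations}
\label{sec:warmup}

We first deal with goods that satisfy an agent on their own. The next lemma is the matroid version of a well-known monotonicity property \citep{BL16,AMNS17}.

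\begin{lemma}\label{lem:mono}
If $n\ge2$ and $g$ is not a loop, then $\mms_i(n-1,\MM/\{g\})\ge\mms_i(n,\MM)$ for every $i$.
\end{lemma}
\begin{proof}
Let $U$ be the union of $n$ bundles attaining $\mms_i(n,\MM)$. If $g\in U$, drop the bundle containing $g$. If $g\notin U$ and $U\cup\{g\}$ is independent, drop any bundle. Otherwise, $U\cup\{g\}$ contains a unique circuit. This circuit has an element of $U$, and we drop the bundle containing that element. In all cases, the union of the other $n-1$ bundles is independent over $\{g\}$.
\end{proof}

Call an instance \emph{$\alpha$-reduced} if every agent $i$ has a feasible tuple of $n$ bundles such that each bundle is worth at least $1$ to her, and each good in these bundles is worth less than $\alpha$ to her.

\begin{lemma}\label{lem:reduce}
Suppose that every $\alpha$-reduced instance with subadditive (respectively XOS) valuations has a feasible allocation giving each agent value at least $\alpha$. Then every instance with such valuations has an $\alpha$-MMS allocation.
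\end{lemma}
\begin{proof}
Agents with share $0$ receive nothing and are removed. Scale the other valuations so that the original shares equal $1$. As long as some remaining agent has value at least $\alpha$ for a good $g$ that is not a loop of the current matroid, give her $g$, remove her, and contract $g$. By Lemma~\ref{lem:mono}, the shares of the remaining agents stay at least $1$. If any agents are left at the end, they form an $\alpha$-reduced instance. A feasible allocation in the contracted matroid, together with the contracted goods, is feasible in $\MM$.
\end{proof}

For additive valuations the matroid costs nothing. The argument is the picking sequence reduction of \citet{BL16}, and we claim no novelty for it.

\begin{theorem}\label{thm:additive}
If $\alpha$-MMS allocations exist for all unconstrained instances with $n$ additive agents, then they exist for $n$ additive agents in every matroid.
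\end{theorem}
\begin{proof}
Let $k=r(M)$, and let $w_{i1}\ge\dots\ge w_{ik}$ be the values in a maximum value base of agent $i$. By the greedy algorithm, the $t$th best good of any independent set is worth at most $w_{it}$ to her. Hence her share in $\MM$ is at most her share in the unconstrained instance with goods $1,\dots,k$ and values $w_{it}$.

Take an $\alpha$-MMS allocation of that instance. For $t=1,\dots,k$, the owner $i$ of good $t$ picks her best real good that keeps the picked set independent. Only $t-1$ goods have been picked so far, so one of the $t$ best goods of her base can be added. Thus she gains at least $w_{it}$.
\end{proof}

With the result of \citet{HZ25}, this gives a ratio of $7/9$. The reduction relies on ranking individual goods, and it has no analog for the valuations that we consider next.

\section{A Constant Approximation for Subadditive Valuations}
\label{sec:main}

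This section proves the following two theorems.

\begin{theorem}\label{thm:main}
For any matroid and any number of agents with subadditive valuations, there is a $\frac{1}{199}$-MMS allocation.
\end{theorem}

\begin{theorem}\label{thm:ordinal}
For any matroid $\MM$ and $n$ agents with subadditive valuations, there is a feasible allocation $(A_1,\dots,A_n)$ such that
\[ v_i(A_i)\ge \tfrac14\,\mms_i(40n,\MM)\,,\quad\forall i\in N\,. \]
\end{theorem}

\noindent{\bf Proof Outline:} Every agent places bids on the goods, and conflicts within circuits are decided by the bids. We first show that, from one agent's point of view, the competing bids can be replaced by prices on her own goods. This gives her a random bid that succeeds with probability $3/4$ against any fixed list of $2n$ competing bids. If all agents bid at random, a constant fraction of them may still fail. We then let failing agents redraw their bids one at a time, and we show that this process is likely to stop.\medskip

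A \emph{bid} is a vector in $\Zp^M$. For a bid $y$ and an integer $t\ge0$, let $Y_t=\{g\in M: y_g\ge t\}$.

\begin{definition}
A bid $b$ \emph{secures} a set $A$ against a bid $y$ if
\[ g\notin\spn\big(Y_{b_g}\cup(A\setminus\{g\})\big)\,,\quad\forall g\in A\,. \]
\end{definition}

If $b$ secures $A$ against $y$, then it does so against every $y'\le y$. The empty set is always secured.

\begin{lemma}\label{lem:feasible}
Let $b^1,\dots,b^n$ be bids. If each $b^i$ secures a set $A_i$ against $\sum_{k\ne i}b^k$, then $(A_1,\dots,A_n)$ is feasible.
\end{lemma}
\begin{proof}
Suppose that $g\in A_i\cap A_k$ with $i\neq k$ and $b^i_g\le b^k_g$. For $y=\sum_{j\ne i}b^j$ we have $g\in Y_{b^i_g}$, so $A_i$ is not secured. Hence the sets are disjoint.

Now suppose that their union contains a circuit $C$. Choose $g\in C$ whose owner's bid on it is smallest. Let $i$ be this owner, and again let $y=\sum_{j\ne i}b^j$. Every other good of $C$ is in $A_i$ or in $Y_{b^i_g}$. These goods span $g$, a contradiction.
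\end{proof}

Without the matroid, an agent secures all goods on which she exceeds $y$, so $y$ acts as a price vector. One might hope for prices of comparable total size in any matroid. This hope fails.

\begin{example}\label{ex:circuit}
Let $U\cup\{f\}$ be a large circuit, where $f\notin U$, and let $y$ be positive only on $f$. To secure $U$, an agent must bid more than $y_f$ on every good of $U$, which costs more than $|U|\,y(M)$. However, she secures any proper subset of $U$ by bidding $1$ on each of its goods.
\end{example}

The next lemma shows that splitting $U$ in two is always enough. The split may depend on $y$. The sets $D_t$ in its proof are maximum violators of the Hall-type condition in Theorem~\ref{thm:cover}, as in the classical principal partition of a matroid \citep[see][]{Fujishige09}.

\begin{lemma}[Pricing lemma]\label{lem:prices}
Let $U$ be an independent set and let $y$ be a bid. There are prices $p\in\Zp^U$ and a partition $U=U^1\cup U^2$ such that:
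\begin{itemize}
\item[(i)] $p(U)\le 2\,y(M)$.
\item[(ii)] If $A$ is contained in $U^1$ or in $U^2$, and $b_g>p_g$ for all $g\in A$, then $b$ secures $A$ against $y$.
\end{itemize}
\end{lemma}
\begin{proof}
For $t\ge1$ and $X\subseteq U$, define
\[ r_t(X)=r(X\cup Y_t)-r(Y_t)\qquad\text{and}\qquad \delta_t(X)=|X|-2r_t(X)\,. \]
Since $Y_{t+1}\subseteq Y_t$, submodularity gives $\delta_t(X)\ge\delta_{t+1}(X)$. Since $X$ is independent, $r_t(X)\ge|X|-|Y_t|$.

Let $h=\max_g y_g$, and set $D_t=\emptyset$ for $t>h$. For $t=h,h-1,\dots,1$, let $D_t$ maximize $\delta_t$ among the sets $X$ with $D_{t+1}\subseteq X\subseteq U$. Set $D_0=U$, and define $p_g=\max\{t: g\in D_t\}$.

For $1\le t\le h$ we have
\[ \delta_t(D_t)\ge\delta_t(D_{t+1})\ge\delta_{t+1}(D_{t+1})\ge\dots\ge\delta_{h+1}(\emptyset)=0\,. \]
Hence $|D_t|\ge 2r_t(D_t)\ge 2|D_t|-2|Y_t|$, that is, $|D_t|\le 2|Y_t|$. Summing over $t\ge1$ proves (i).

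For $t\ge0$, let $L_t=D_t\setminus D_{t+1}$ be the set of goods with price $t$, and let $Z_t=D_{t+1}\cup Y_{t+1}$. We claim that
\begin{equation}\label{eq:sparse}
|X|\le 2\big(r(X\cup Z_t)-r(Z_t)\big)\,,\quad\forall X\subseteq L_t\,.
\end{equation}
For $t\ge h$ this is clear, since $Z_t=\emptyset$ and $X$ is independent. For $t<h$, it is the inequality $\delta_{t+1}(D_{t+1}\cup X)\le\delta_{t+1}(D_{t+1})$, which holds by the choice of $D_{t+1}$.

Apply Theorem~\ref{thm:cover} to the matroid on $L_t$ with rank function $X\mapsto r(X\cup Z_t)-r(Z_t)$. By \eqref{eq:sparse}, we can partition $L_t$ into sets $L_t^1$ and $L_t^2$, each independent over $Z_t$. Define $U^s=\bigcup_t L^s_t$ for $s\in\{1,2\}$.

\begin{claim}\label{cl:layers}
For every integer $\theta\ge1$ and $s\in\{1,2\}$, the set $U^s\setminus D_\theta$ is independent over $D_\theta\cup Y_\theta$.
\end{claim}
\begin{proof}
Start with $D_\theta\cup Y_\theta$, and add the sets $L^s_{\theta-1},L^s_{\theta-2},\dots,L^s_0$ in this order. When $L^s_t$ is added, everything already present lies in $Z_t$. So the rank increases by $|L^s_t|$. The added sets partition $U^s\setminus D_\theta$.
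\end{proof}

To prove (ii), let $g\in A\subseteq U^s$ and $\theta=b_g$. As $\theta>p_g$, we have $g\in U^s\setminus D_\theta$. By Claim~\ref{cl:layers}, $g$ is not spanned by $D_\theta\cup Y_\theta$ together with the other goods of $U^s\setminus D_\theta$. This union contains $Y_\theta\cup(A\setminus\{g\})$.
\end{proof}

Against prices, an agent can use a known strategy. We include the short proof.

\begin{lemma}[\citealp{NPS24,LS26}]\label{lem:game}
Let $v$ be subadditive, let $P\subseteq M$, and let $L$ be a positive integer. Let $\mathcal{Z}=\{z\in\Zp^P: z(P)\le L\}$. There is a distribution over $z\in\mathcal{Z}$ such that, for every $p\in\mathcal{Z}$,
\[ \Prob\Big(v\big(\{g\in P: z_g\ge p_g\}\big)\ge\tfrac12v(P)\Big)\ge\tfrac12\,. \]
\end{lemma}
\begin{proof}
Let $\phi(z,p)\in\{0,1\}$ indicate the displayed event. The sets $\{g:z_g\ge p_g\}$ and $\{g:p_g\ge z_g\}$ cover $P$, so subadditivity gives $\phi(z,p)+\phi(p,z)\ge1$. Therefore, for any distribution of $p$, an independent copy $z$ of $p$ has $\E[\phi(z,p)]\ge1/2$. The lemma follows from the minimax theorem.
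\end{proof}

Fix $L=40m$, and call a bid $b$ \emph{admissible} if $b(M)\le4(L+m)$. We say that a list of bids \emph{blocks} a bid $b$ of agent $i$ if, against the sum of the list, $b$ secures no set of value at least $\frac14\mms_i(40n,\MM)$. Adding bids to a list that blocks $b$ gives a list that still blocks $b$.

\begin{lemma}\label{lem:bid}
Every agent $i$ has a distribution $\pi_i$ over admissible bids such that any fixed list of at most $2n$ admissible bids blocks $b\sim\pi_i$ with probability at most $1/4$.
\end{lemma}
\begin{proof}
Fix $40n$ bundles attaining $\mu=\mms_i(40n,\MM)$, and let $U$ be their union. In a \emph{trial}, the agent chooses one of these bundles $P$ uniformly at random and draws $z$ from the distribution of Lemma~\ref{lem:game} for $P$. She bids $z_g+1$ on each $g\in P$, and $0$ elsewhere. Let $b$ be the sum of the bids of four independent trials. Then $b$ is admissible.

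Let $y$ be the sum of the given list, and apply Lemma~\ref{lem:prices} to $U$ and $y$. We get $p(U)\le 2y(M)\le16n(L+m)$. The bundles are disjoint, so the fraction of them with $p(P)>L$ is at most
\[ \frac{16n(L+m)}{40nL}=0.41\,. \]
Call a trial successful if the set $G=\{g\in P:z_g\ge p_g\}$ has value at least $\mu/2$. By Lemma~\ref{lem:game}, this has probability at least $0.59/2=0.295$. The prices do not depend on the trials, so all four trials fail with probability at most $0.705^4<1/4$.

If some trial is successful, then $b_g>p_g$ on its set $G$. By Lemma~\ref{lem:prices}, $b$ secures $G\cap U^1$ against $y$, and it also secures $G\cap U^2$. By subadditivity, one of these two sets has value at least $\mu/4$.
\end{proof}

It remains to satisfy all agents at the same time. This is done by Algorithm~\ref{alg:select}, in which a bid is called blocked if the list of the current bids of the other agents blocks it.\medskip

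\begin{algorithm}[H]
\DontPrintSemicolon
Draw $b^i\sim\pi_i$ independently for each $i\in N$.\;
\For{$\tau=1$ \KwTo $n$}{
\If{no current bid is blocked}{\Return $(b^1,\dots,b^n)$\;}
Let $i$ be the first agent whose bid is blocked.\;
Discard $b^i$ and replace it with a fresh sample from $\pi_i$.\;
}
\Return \textsc{fail}\;
\caption{$\textsc{select}(\pi_1,\dots,\pi_n)$}\label{alg:select}
\end{algorithm}\medskip

The new bids are not independent of the old ones, because the old bids determine who redraws. The analysis handles this by fixing the number of redraws of each agent and exposing the discarded bids backwards. It uses nothing about matroids or valuations.

\begin{lemma}[Selection lemma]\label{lem:selection}
Let $\pi_1,\dots,\pi_n$ be distributions on a finite set of bids. For each agent, let blocking be any relation between lists of bids and bids of that agent, which does not depend on the order of the list and is preserved when the list is enlarged. Suppose that, for each $i$, every list of at most $2n$ bids blocks $b\sim\pi_i$ with probability at most $1/4$. Then Algorithm~\ref{alg:select} fails with probability at most $1/2$.
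\end{lemma}
\begin{proof}
Draw in advance independent bids $b^{i,1},\dots,b^{i,n+1}\sim\pi_i$ for each agent $i$, to be used in this order. For $\mathbf{k}\in\Zp^n$ with $\sum_ik_i=n$, let $F_{\mathbf{k}}$ be the event that the algorithm fails after discarding exactly $k_i$ bids of each agent $i$. There are $\binom{2n-1}{n-1}=\frac12\binom{2n}{n}\le\frac12 4^n$ such vectors. So it suffices to show that $\Prob(F_{\mathbf{k}})\le4^{-n}$.

Fix $\mathbf{k}$, and consider the following experiment, which does not refer to the run of the algorithm. Reveal the $n$ bids $b^{i,k_i+1}$ and place them in a list $\mathcal{Y}$. The $n$ bids $b^{i,j}$ with $j\le k_i$ are \emph{hidden}. Make passes over the hidden bids in a fixed order. For each one, \emph{test} whether the current list $\mathcal{Y}$ blocks it. If it does, reveal the bid and add it to $\mathcal{Y}$; otherwise the bid stays hidden. Stop when a whole pass reveals nothing. Note that $\mathcal{Y}$ never has more than $2n$ members.

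\begin{claim}\label{cl:reveal}
If $F_{\mathbf{k}}$ occurs, the experiment reveals all the hidden bids.
\end{claim}
\begin{proof}
On $F_{\mathbf{k}}$, the initially hidden bids are exactly the discarded ones. Suppose that some of them stay hidden, and let $b$ be the last of these that the algorithm discards. At that moment, $b$ was blocked by the current bids of the other agents. Each of those bids is either discarded later or never discarded, so all of them are in the final list $\mathcal{Y}$. Hence this list blocks $b$, and the last pass would have revealed it.
\end{proof}

\begin{claim}\label{cl:martingale}
The experiment reveals all the hidden bids with probability at most $4^{-n}$.
\end{claim}
\begin{proof}
Consider a bid $a$ that is still hidden and belongs to agent $i$. Let $C_a$ be the set of bids of agent $i$ that are blocked by the list used in the latest test of $a$, with $C_a=\emptyset$ before its first test. Let $s_a=\pi_i(C_a)\le1/4$. The set $C_a$ only grows, since $\mathcal{Y}$ does. Given the history of the experiment, the hidden bids are therefore independent, and $a$ has the distribution $\pi_i$ conditioned on lying outside $C_a$. Define
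\[ Q=\prod_{a\text{ hidden}}\frac{1/4-s_a}{1-s_a}\ \ge\ 0\,. \]
Suppose that the next test is on $a$, and that it raises the measure of $C_a$ from $s$ to $s'$. With probability $(s'-s)/(1-s)$ the bid is revealed, and its factor in $Q$ is replaced by $1$. Otherwise its factor becomes $(1/4-s')/(1-s')$. The expected new factor is
\[ \frac{s'-s}{1-s}+\frac{1-s'}{1-s}\cdot\frac{1/4-s'}{1-s'}=\frac{1/4-s}{1-s}\,. \]
The other factors do not change, so $Q$ is a martingale. There are at most $n(n+1)$ tests. Initially $Q=4^{-n}$, and at the end $Q=1$ if no bid is hidden. The claim follows.
\end{proof}

The two claims give $\Prob(F_{\mathbf{k}})\le4^{-n}$, as required.
\end{proof}

We can now combine the pieces.

\begin{proof}[Proof of Theorem \ref{thm:ordinal}]
Apply Lemma~\ref{lem:selection} to the finite set of admissible bids and the distributions of Lemma~\ref{lem:bid}. We obtain bids $b^1,\dots,b^n$, none of which is blocked by the others. So each $b^i$ secures, against $\sum_{k\ne i}b^k$, a set $A_i$ of value at least $\frac14\mms_i(40n,\MM)$. By Lemma~\ref{lem:feasible}, these sets form a feasible allocation.
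\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha=1/199$. By Lemma~\ref{lem:reduce}, we may assume that the instance is $\alpha$-reduced. Consider one of the $n$ bundles of agent $i$. We remove from it, $39$ times, an inclusion-minimal subset of value at least $4\alpha$. Every good is worth less than $\alpha$, so by minimality and subadditivity each removed subset is worth less than $5\alpha$. At all times, what is left of the bundle is thus worth at least $1-39\cdot5\alpha=4\alpha$. In particular, all $39$ removals are possible.

This splits each bundle into $40$ parts of value at least $4\alpha$, and the union of all the parts is still independent. Hence $\mms_i(40n,\MM)\ge4\alpha$, and Theorem~\ref{thm:ordinal} gives every agent value at least $\alpha$.
\end{proof}

\noindent{\bf Remark 1.} Theorem~\ref{thm:main} also allows each agent $i$ to have her own downward closed family of permitted bundles, with her share defined through permitted bundles. Replace $v_i(S)$ by the largest value of a permitted subset of $S$. This function is again subadditive, and at the end each agent keeps her best permitted subset.

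\section{A Special Case and an Extension}
\label{sec:more}

We first obtain a much better ratio for XOS valuations. We then ask what happens when the supply is restricted by more than one matroid.

\subsection{XOS Valuations}
\label{sec:xos}

\begin{theorem}\label{thm:xos}
For any matroid and any number of agents with XOS valuations, there is a $\frac{1}{2e}$-MMS allocation.
\end{theorem}

\noindent{\bf Proof Outline:} Each agent represents one of her bundles by an additive function. We multiply these functions by independent exponential variables and maximize welfare. For a suitable choice of bundles, every agent gets expected value at least $1/e$. We then round this random allocation, losing at most one good per agent.

\begin{proof}[Proof of Theorem \ref{thm:xos}]
Let $\alpha=1/(2e)$, and assume that the instance is $\alpha$-reduced. For each of the $n$ bundles $B$ of agent $i$, fix a nonnegative additive function $a\le v_i$ that is supported on $B$ and has $a(B)=1$. Such a function exists because $v_i$ is XOS, and all its coefficients are less than $\alpha$. In a \emph{configuration}, each agent $i$ chooses $a_i$ to be one of her $n$ functions, or else she is \emph{idle} and $a_i=0$.

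Let $X_1,\dots,X_n$ be independent exponential variables with mean $1$. For a configuration, let
\[ W=\max_{(A_1,\dots,A_n)\text{ feasible}}\ \sum_i X_i\,a_i(A_i)\,, \]
and let $(A_1^*,\dots,A_n^*)$ be a maximizer, chosen by a fixed tie-breaking order. Fix a configuration that maximizes
\[ \Phi=\E[W]-\tfrac1e\,\big|\{i: i\text{ is not idle}\}\big|\,. \]

\begin{claim}\label{cl:idle}
No agent is idle.
\end{claim}
\begin{proof}
Suppose that $i$ is idle. Let $B_1,\dots,B_n$ be her bundles and let $U$ be their union. Fix $X_k$ for all $k\ne i$, and let $I$ be the set allocated to the other agents by an optimal allocation. Give each $g\in I$ the weight $y_g=X_ka_k(\{g\})$, where $k$ is its owner. Then $y(I)=W\le\sum_{k\ne i}X_k$.

Let $\ell_j$ be the least weight that must be removed from $I$ so that the rest is independent over $B_j$. With $I_t=\{g\in I:y_g\ge t\}$, the greedy algorithm gives
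\[ \ell_j=\int_0^\infty\big(|I_t|+|B_j|-r(I_t\cup B_j)\big)\,dt\,. \]
By submodularity,
\[ \sum_j\big(r(I_t\cup B_j)-|I_t|\big)\ge r(I_t\cup U)-|I_t|\ge|U|-|I_t|\,. \]
So the integrands sum to at most $|I_t|$, and $\sum_j\ell_j\le y(I)$. Thus $\sum_j\E[\ell_j]\le n-1$, and there is a $j$ with $\E[\ell_j]<1$.

If agent $i$ chooses the function of $B_j$, then $W$ increases by at least $\max\{X_i-\ell_j,0\}$. As $X_i$ is independent of $\ell_j$, the expected increase is at least $\E[e^{-\ell_j}]\ge e^{-\E[\ell_j]}>1/e$. This contradicts the maximality of $\Phi$.
\end{proof}

\begin{claim}\label{cl:value}
For every agent $i$, we have $\E[a_i(A_i^*)]\ge1/e$.
\end{claim}
\begin{proof}
Fix $X_k$ for $k\ne i$, and let $W(t)$ be the value of $W$ when $X_i=t$. This function is convex and piecewise linear. Outside finitely many points, its slope is $a_i(A_i^*)$. Integration by parts gives
\[ \int_0^\infty\big(W(t)-W(0)\big)e^{-t}\,dt=\int_0^\infty W'(t)\,e^{-t}\,dt\,. \]
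Taking the expectation over the other variables, we see that $\E[a_i(A_i^*)]$ is the drop in $\E[W]$ when $i$ becomes idle. By the maximality of $\Phi$, this drop is at least $1/e$.
\end{proof}

It remains to round $x_{ig}=\Prob(g\in A_i^*)$. For each agent $i$, list the goods by nonincreasing $a_i$. Pour the amounts $x_{ig}$ in this order into consecutive slots of capacity $1$, splitting an amount between two slots when necessary. Only her last slot may be less than full.

Consider the pairs $(\sigma,g)$, where $\sigma$ is a full slot of some agent, and define two matroids on them. In the first, a set of pairs is independent if its slots are distinct. In the second, it is independent if its goods are distinct and form an independent set of $\MM$. The poured amounts lie in the polytope of the first matroid, with every slot constraint tight. They lie in the polytope of the second matroid too, because $(\sum_ix_{ig})_g$ is a convex combination of independent sets of $\MM$. By Theorem~\ref{thm:intersection}, there is a common independent set that assigns a good to every full slot.

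Give each agent $i$ the set $A_i$ of goods assigned to her slots. This allocation is feasible. Under $a_i$, the good assigned to a slot is worth at least the whole fractional content of her next slot. The content of her first slot is worth less than $\alpha$. Hence
\[ v_i(A_i)\ge a_i(A_i)\ge\E[a_i(A_i^*)]-\alpha\ge\frac1e-\alpha=\alpha\,.\qedhere \]
\end{proof}

\subsection{Several Matroids}

Suppose now that the allocated set must be independent in each of $q$ matroids. Shares are defined as before, using this notion of feasibility. Already for $q=2$, Theorem~\ref{thm:main} has no analog. The following example is standard in the study of rainbow matchings \citep{Drisko98}.

\begin{example}
Let $n\ge2$. The goods are the edges of a cycle of length $2n$, and the allocated edges must form a matching. This is an intersection of two partition matroids. The cycle is the union of two perfect matchings $R$ and $S$. The first $n-1$ agents have additive value $1$ for each edge of $R$, the last agent has value $1$ for each edge of $S$, and all other values are $0$. Every share equals $1$. However, any $n-1$ edges of $R$ leave uncovered only the two endpoints of the remaining edge of $R$, and these are not joined in $S$. So every feasible allocation gives some agent value $0$.
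\end{example}

The guarantee of Theorem~\ref{thm:ordinal} does survive, with constants that depend only on $q$.

\begin{theorem}\label{thm:several}
Under $q$ matroid constraints, there is a feasible allocation that gives each of $n$ subadditive agents at least $2^{-(q+1)}$ times her $40qn$-maximin share.
\end{theorem}
\begin{proof}
Say that a bid secures a set if it does so in each matroid. Lemma~\ref{lem:feasible} applies to each matroid separately. Apply Lemma~\ref{lem:prices} in each matroid, add up the $q$ price vectors, and take the common refinement of the $q$ partitions. This gives prices with $p(U)\le2q\,y(M)$, and a partition of $U$ into $2^q$ classes that each have property (ii).

With $40qn$ bundles, the probabilities in the proof of Lemma~\ref{lem:bid} are unchanged. A successful trial now secures the intersection of $G$ with any one class, and one of these intersections has value at least $2^{-q}v_i(G)$. Lemma~\ref{lem:selection}, with blocking defined by the new target, completes the proof.
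\end{proof}

\section{Conclusions}

A matroid constraint on the supply is compatible with a constant fraction of the maximin share for all subadditive valuations, while two such constraints are not. The main question left open is the best ratio, which we have only placed between $1/199$ and $1/2$. In particular, we do not know whether a matroid can make the ratio strictly worse than in the unconstrained model. By Theorem~\ref{thm:additive}, this does not happen for additive valuations. Example~\ref{ex:circuit} explains why our pricing lemma splits a set in two, but it does not show that the agents must lose value as a result.

A second question is computational. Algorithm~\ref{alg:select} draws only $2n$ bids, but we obtain their distributions from the minimax theorem, and we do not know how to sample from them or test for blocking efficiently. It would be interesting to have a constant approximation that uses polynomially many demand and independence queries. Finally, the dependence on $q$ in the ratio of Theorem~\ref{thm:several} is probably far from optimal.

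\end{document}
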